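\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}

\title{Constant-Factor Weighted EFX for Chores via Labor Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy-freeness up to any chore (EFX) can be approximated within a constant factor when all agents carry the same obligation. Much less is known when the obligations, or weights, differ. For general additive costs, the available guarantees deteriorate with the ratio of the weights or with the number of chores.

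We prove that every instance with additive costs and arbitrary positive weights has an allocation that is weighted EFX within a factor $1+\sqrt3<2.74$. The proof uses a market in which the lightest agents retire, each taking one expensive chore, while the others earn in proportion to their weights. To show that this market has an equilibrium, we embed it in the labor market of Chaudhury, Kroer, Mehta, Nan and Yang, whose equilibria solve a linear program in logarithmic prices. At most one agent is partly retired in equilibrium, and two nested roundings let us decide her status at a bounded loss.

For any fixed number of agents, the factor $2.74$ is attained in polynomial time. We also show that the theorem has no analogue for goods: with $n$ agents and only two distinct weights, the best factor can be $\Omega(n^{1/3})$.
\end{abstract}

\section{Introduction}

Envy-freeness up to any item (EFX)~\cite{CKMPSW} is a central fairness notion for indivisible items. For chores, it requires that no agent envy another once any one of her own chores is removed. Exact EFX allocations need not exist for additive costs~\cite{HT}, so general guarantees must be approximate. The best known factor has improved from $O(n^2)$ for $n$ agents~\cite{ZW} to $4$~\cite{GMQ} and then to $2$~\cite{GM}. A factor $3+\varepsilon$ can now be reached in polynomial time~\cite{Mur}.

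These results assume that everyone owes the same share of the work. In many applications this fails: employees have different contracted hours, and departments have different sizes. The standard model gives each agent a \emph{weight} and compares costs per unit of weight. Weighted envy-freeness up to \emph{one} chore (WEF1) is always attainable~\cite{WZZ,SHY}, even together with Pareto optimality~\cite{Mah}. The weighted form of EFX, which we call WEFX, was studied in~\cite{SHY}.

Two approximation bounds for WEFX are immediate. Ignoring the weights and applying~\cite{GM} gives twice the ratio of the largest weight to the smallest. With $m>n$ chores, giving the heaviest agent her $m-n+1$ cheapest chores and everyone else one chore gives the factor $m-n$. Both bounds can be arbitrarily large. \emph{Does a constant factor suffice for all weights?} To our knowledge this question was open. We answer it affirmatively.

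\subsection{Our Contributions and Technical Highlights}

There are $n$ agents with weights $0<w_1\le\dots\le w_n$ and additive costs $c_1,\dots,c_n$. An allocation $X$ is $\alpha$-WEFX if $c_i(X_i\setminus\{\ell\})/w_i\le\alpha\,c_i(X_j)/w_j$ for all agents $i,j$ and all chores $\ell\in X_i$.

\begin{theorem*}[Informal]
Every instance with additive costs and arbitrary weights has a $(1+\sqrt3)$-WEFX allocation.
\end{theorem*}

\paragraph{Why Weights Are an Obstacle.}
The existence proofs for equal weights~\cite{GMQ,GM} start from an allocation supported by prices and repair it by \emph{chore swaps}. An envious agent hands her most costly chore to the agent she envies most, and takes that agent's entire bundle in return. With unequal weights, a bundle can be cheap per unit of weight and still be far too large to take over.

\begin{example}
Let $K\ge2$ be an integer and let the weights be $(1,1,K^2)$. There are $K^2$ routine chores of cost $1$ for everyone. For $i=1,2$, chore $g_i$ costs $1$ for agent $i$ and $K$ for the others. A last chore $h$ costs $K$ for agents $1$ and $2$, and $K^4$ for agent $3$.

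Give $\{g_1,h\}$ to agent $1$, give $\{g_2\}$ to agent $2$, and give the routine chores to agent $3$. This allocation is WEF1 and Pareto optimal, but agent $1$ violates WEFX by a factor $K$. A swap with either of the others leaves her with a violation of at least $K$. The allocation becomes exactly WEFX if she keeps only $h$ and passes $g_1$ to agent $3$.
\end{example}

\paragraph{A Market with Retirement.}
An agent with a single chore satisfies her WEFX constraints automatically. This suggests letting agents \emph{retire}: they take one expensive chore and supply no other work. We give agent $i$ the reservation wage $w_i$, so the lightest agents retire first, with the highest-priced chores. A single price threshold then does two jobs. Chores above it are large enough to form a retired agent's whole bundle, and chores below it are small for every working agent.

The difficulty is that a retirement changes all prices. The chores that the agent used to do may be very costly for the rest, and the chore she retired with may then no longer count as expensive. We therefore determine prices and retirements together, and allow the number of retirements to be fractional.

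\paragraph{Existence through the Labor Market LP.}
The equilibrium set of a chores market can be disconnected~\cite{BMSY}. Chaudhury, Kroer, Mehta, Nan and Yang~\cite{CKMNY} observed that this changes when the chores are paid for by users with fixed budgets: after taking logarithms, the equilibria are the optimal solutions of a linear program (LP). We attach one such user to each chore. For fixed budgets and earning requirements, the LP supplies a nonempty convex set of equilibria. Retirement and indivisibility enter only through rules that reset the budgets and requirements, and Kakutani's theorem gives a point where all the rules agree (Sections~\ref{sec:lp} and~\ref{sec:eq}).

\paragraph{The Partly Retired Agent.}
If the number of retirements is an integer, rounding the equilibrium gives the factor $2$. Otherwise exactly one agent is partly retired, and she may earn too little. We then value her bundle at \emph{replacement prices}, which measure what it would cost the heavier agents. If this value is large, they do not envy her much and she can stay. If it is small, they can absorb her bundle and she can retire. The two options need different roundings, and we show that these can be chosen so that one of her bundles contains the other. Balancing the two losses gives $1+\sqrt3$ (Section~\ref{sec:round}). The resulting allocation has enough structure to be found by enumeration.

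\begin{theorem*}[Informal]
For every fixed number of agents, a $2.74$-WEFX allocation can be computed in polynomial time.
\end{theorem*}

\paragraph{Goods Behave Differently.}
With equal weights, constant-factor EFX allocations also exist for goods~\cite{AMN}. A short construction shows that this does not survive the introduction of weights (Section~\ref{sec:goods}).

\begin{theorem*}[Informal]
For additive goods, the best WEFX factor can be $\Omega(n^{1/3})$, even when all agents but one have the same weight.
\end{theorem*}

\subsection{Summary and Discussion}

A universal constant for weighted EFX thus exists for chores and does not exist for goods. Our argument uses the fact that an agent can be satisfied with \emph{any} single chore, whereas an agent who receives a single good must value it. Two questions remain.
\begin{itemize}
\item \emph{Computation for Many Agents.} Our proof uses a fixed point theorem, and we do not obtain a polynomial-time algorithm when $n$ is part of the input. Can the guarantee of~\cite{Mur} be extended to arbitrary weights with some constant?
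\item \emph{The Best Constant.} We do not claim that $1+\sqrt3$ is optimal, and for equal weights the factor $2$ of~\cite{GM} is better. Our entire loss beyond $2$ comes from the partly retired agent. Can it be avoided?
\end{itemize}

\subsection{Related Work}

\paragraph{EFX with chores.}
The closest results are those of Garg, Murhekar and Qin~\cite{GMQ} and Garg and Murhekar~\cite{GM}. From them we take the use of prices to certify approximate EFX and the separate treatment of high-priced chores. The first paper rounds an earning-restricted equilibrium. The second starts from Mahara's price-EF1 allocation~\cite{Mah}, which is itself obtained by a fixed point argument. Our earning condition is a fractional form of Mahara's condition. Polynomial-time approximation for equal weights is studied in~\cite{Mur,QFLLC}.

\paragraph{Weighted fairness.}
Springer, Hajiaghayi and Yami~\cite{SHY} study weighted EFX for goods and chores, calling the chores version XWEF, and give nonexistence results for the exact notions. For goods, Neoh and Teh~\cite{NT} obtain a constant-factor approximation for two agents.

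\paragraph{Markets and rounding.}
The LP in Section~\ref{sec:lp} is a special case of the Labor Market LP of~\cite{CKMNY}, which concerns divisible tasks. Rounding along sorted prefixes is due to Shmoys and Tardos~\cite{ST} and Budish, Che, Kojima and Milgrom~\cite{BCKM}. Our enumeration for fixed $n$ follows Br\^anzei and Sandomirskiy~\cite{BS}.

\section{Model and Preliminaries}\label{sec:model}

An instance has agents $[n]$, chores $[m]$, weights $0<w_1\le\dots\le w_n$ and costs $c_{i\ell}\ge0$. We set $w_0=0$ and write $c_i(S)=\sum_{\ell\in S}c_{i\ell}$. Likewise, $p(S)=\sum_{\ell\in S}p_\ell$ for a vector $p$. An \emph{allocation} is a partition $(X_1,\dots,X_n)$ of $[m]$ into possibly empty bundles. The probability simplex in $\R^d$ is denoted by $\Delta_d$.

\begin{definition}[Weighted EFX]
For $\alpha\ge1$, an allocation $X$ is \emph{$\alpha$-WEFX} if
\[
\frac{c_i(X_i\setminus\{\ell\})}{w_i}\le\alpha\,\frac{c_i(X_j)}{w_j}
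\qquad\text{for all } i\ne j \text{ and all }\ell\in X_i .
\]
\end{definition}

If $m\le n$, giving each agent at most one chore is exactly WEFX. For the remaining instances we prove a slightly stronger statement than the one announced.

\begin{theorem}\label{thm:main}
Let $m>n$. There are an allocation $X$ and an integer $r\in\{0,\dots,n-1\}$ such that agents $1,\dots,r$ receive exactly one chore each, and
\begin{equation}\label{eq:main}
\frac{c_i(X_i)}{w_i}\le(1+\sqrt3)\,\frac{c_i(X_j)}{w_j}
\qquad\text{for all } i>r \text{ and all } j\ne i .
\end{equation}
In particular, $X$ is $(1+\sqrt3)$-WEFX.
\end{theorem}

It suffices to treat positive costs. Indeed, replace every zero cost by $\eta$ and let $\eta\to0$ along a sequence. Some pair $(X,r)$ works infinitely often, and \eqref{eq:main} passes to the limit. The following assumption is therefore in force throughout the proof of Theorem~\ref{thm:main}.

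\begin{assumption}
We have $m>n$ and $c_{i\ell}>0$ for all $i,\ell$.
\end{assumption}

We use Kakutani's theorem~\cite{Kak}: a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if its values are nonempty and convex and its graph is closed.

\paragraph{Earnings that Survive Rounding.}
For a fractional bundle $x\in\R^m_{\ge0}$ and prices $p\in\R^m_{>0}$, let $N(u)=\sum_{\ell:\,p_\ell>u}x_\ell$ be the amount of work priced above $u$. Define the \emph{guaranteed} and the \emph{trimmed} earning by
\[
G(x,p)=\int_0^\infty\fl{N(u)}\,du,
\qquad
T(x,p)=\int_0^\infty\max\{\cl{N(u)}-1,\,0\}\,du .
\]
A set $S\subseteq\{\ell:x_\ell>0\}$ is a \emph{faithful rounding} of $x$ if
\[
\fl{N(u)}\le|\{\ell\in S:p_\ell>u\}|\le\cl{N(u)}\qquad\text{for all }u\ge0 .
\]

\begin{lemma}\label{lem:earn}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
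\item $0\le T(x,p)\le G(x,p)\le p\cdot x$.
\item As functions of $(x,p)$, $G$ is upper semicontinuous and $T$ is lower semicontinuous.
\item Every faithful rounding $S$ of $x$ satisfies $G(x,p)\le p(S)\le T(x,p)+\max_{\ell\in S}p_\ell$, where an empty maximum is $0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:model}. We will aim for $T\le w_i\le G$ for each working agent $i$. Her rounded bundle then has price at least $w_i$, and exceeds $w_i$ by at most the price of one chore.

\section{The Labor Market Linear Program}\label{sec:lp}

In the labor market of~\cite{CKMNY}, users spend budgets on tasks, and workers perform tasks to meet earning requirements. Our workers are the agents, with requirements $R\in\Delta_n$. For each chore $\ell$ we add a user who values only $\ell$ and has budget $B_\ell$, where $B\in\Delta_m$. Chore $\ell$ thus pays out $B_\ell$ whatever its price.

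Let $c_{\min}$ and $c_{\max}$ be the smallest and largest costs, let $L=\ln(c_{\max}/c_{\min})$, and put
\[
Y=\{y\in[-L,L]^n:y_n=0\},
\qquad
P_\ell(y)=\min_{i\in[n]}e^{y_i}c_{i\ell}.
\]
Here $e^{y_i}$ is worker $i$'s pay per unit of cost, and $P_\ell(y)$ is the price of chore $\ell$. For $y\in Y$,
\begin{equation}\label{eq:range}
e^{-L}c_{\min}\le P_\ell(y)\le c_{n\ell}.
\end{equation}
Write $f_{i\ell}$ for the money that worker $i$ earns from chore $\ell$. Let $\mathcal E(B,R)$ be the set of pairs $(y,f)\in Y\times\Delta_{nm}$ such that
\begin{equation}\label{eq:marg}
\sum_i f_{i\ell}=B_\ell\quad\text{for all }\ell,
\qquad
\sum_\ell f_{i\ell}=R_i\quad\text{for all }i,
\end{equation}
and $f_{i\ell}>0$ implies $e^{y_i}c_{i\ell}=P_\ell(y)$.

The next lemma is the logarithmic LP characterization of~\cite{CKMNY} in the form we need. We include a proof because our budgets and requirements may vanish.

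\begin{lemma}\label{lem:lp}
For all $(B,R)\in\Delta_m\times\Delta_n$, the set $\mathcal E(B,R)$ is nonempty and convex. The correspondence $\mathcal E$ has a closed graph.
\end{lemma}

\begin{proof}
Define
\[
\operatorname{gap}(y,f)=\sum_{i,\ell}f_{i\ell}\ln c_{i\ell}+\sum_iR_iy_i-\sum_\ell B_\ell\ln P_\ell(y).
\]
Under \eqref{eq:marg}, this equals $\sum_{i,\ell}f_{i\ell}\,(y_i+\ln c_{i\ell}-\ln P_\ell(y))$, a sum of nonnegative terms. Hence $\mathcal E(B,R)$ is the subset of $Y\times\Delta_{nm}$ defined by \eqref{eq:marg} and $\operatorname{gap}\le0$. Since $\ln P_\ell$ is a minimum of affine functions, the gap is convex in $(y,f)$. It is also continuous in $(y,f,B,R)$. This proves convexity and closedness.

For nonemptiness, minimize $\sum_{i,\ell}f_{i\ell}\ln c_{i\ell}$ over $f\ge0$ subject to \eqref{eq:marg}. This LP is bounded, and $f_{i\ell}=R_iB_\ell$ is feasible. Its dual is
\[
\max\ \sum_\ell B_\ell\pi_\ell-\sum_iR_iy_i
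\qquad\text{s.t.}\qquad
\pi_\ell\le y_i+\ln c_{i\ell}\quad\text{for all }i,\ell .
\]
Take optimal solutions $f$ and $(\pi,y)$. Lowering each $y_i$ to $\max_\ell(\pi_\ell-\ln c_{i\ell})$ preserves feasibility and optimality, and afterwards $|y_i-y_j|\le L$ for all $i,j$. Subtracting $y_n$ from all coordinates of $\pi$ and $y$ also preserves both, because $\sum_\ell B_\ell=\sum_iR_i$. Now $y\in Y$ and $\pi_\ell\le\ln P_\ell(y)$, so strong duality gives $\operatorname{gap}(y,f)\le0$.
\end{proof}

\section{Equilibrium with Retirement}\label{sec:eq}

We now set aside a \emph{pool} of chores for the retired agents. Let $z_\ell$ be the fraction of chore $\ell$ in the pool, and let $x_{i\ell}$ be the fraction that agent $i$ performs in the market. The size $t=\sum_\ell z_\ell$ of the pool is the fractional number of retirements.

\begin{definition}[Equilibrium with Retirement]
Multipliers $\mu\in\R^n_{>0}$, prices $p$, fractions $x,z\ge0$ and a threshold $\theta>0$ form an \emph{equilibrium with retirement} if $t=\sum_\ell z_\ell<n$ and the following hold.
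\begin{enumerate}[label=(E\arabic*)]
\item \emph{Market clearing:} $z_\ell+\sum_ix_{i\ell}=1$ for all $\ell$.
\item \emph{Worker optimality:} $p_\ell=\min_i\mu_ic_{i\ell}$, and $x_{i\ell}>0$ implies $\mu_ic_{i\ell}=p_\ell$.
\item \emph{Retirement:} $w_{\cl t}\le\theta\le w_{\fl t+1}$. Moreover, $z_\ell>0$ implies $p_\ell\ge\theta$, and $z_\ell<1$ implies $p_\ell\le\theta$.
\item \emph{Earnings:} $x_i=0$ for $i\le\fl t$; \ $T(x_i,p)\le w_i$ for all $i$; \ and $G(x_i,p)\ge w_i$ for $i>\cl t$.
\end{enumerate}
\end{definition}

If $t$ is not an integer, agent $\cl t$ is partly retired. Condition (E4) bounds her earning only from above.

\begin{theorem}\label{thm:eq}
An equilibrium with retirement exists.
\end{theorem}

\begin{proof}
Choose $s_0,s_1>0$ with
\[
s_0\,c_n([m])<w_1
\qquad\text{and}\qquad
s_1e^{-L}c_{\min}>w_n .
\]
Then $s_0<s_1$. Let $U=w_n+s_1c_n([m])$ and $Z=\{z\in[0,1]^m:\sum_\ell z_\ell\le n\}$. For $t\in[0,n]$, define
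\[
\Gamma(t)=\int_0^tw_{\cl u}\,du,
\qquad
\sigma_i(t)=\min\{1,\max\{0,i-t\}\}.
\]
The function $\Gamma$ is the total reservation wage of the first $t$ agents. It is convex because the weights are sorted. The number $\sigma_i(t)$ measures how far agent $i$ is still working.

\paragraph{The domain.}
Consider points
\[
(y,f,s,z,E,R)\in Y\times\Delta_{nm}\times[s_0,s_1]\times Z\times[0,U]^n\times\Delta_n .
\]
Here $s$ scales the prices, and $E$ lists the earning requirements before normalization. At such a point, put
\[
p_\ell=sP_\ell(y),\qquad
t=\sum_\ell z_\ell,\qquad
\beta=\sum_\ell p_\ell(1-z_\ell),\qquad
\bar E=\sum_iE_i .
\]
Since $m>n$, we have $\beta>0$. We may therefore also put
\[
B_\ell=\frac{p_\ell(1-z_\ell)}{\beta},
\qquad
x_{i\ell}=\frac{\beta f_{i\ell}}{p_\ell}.
\]
All of these quantities are continuous on the domain, and $B\in\Delta_m$. By \eqref{eq:range}, $p\cdot x_i\le\beta\le s_1c_n([m])$.

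\paragraph{The correspondence.}
Map the point to the set of all $(y',f',s',z',E',R')$ such that
\begin{enumerate}[label=(\alph*)]
\item $(y',f')\in\mathcal E(B,R)$;
\item $s'$ maximizes $s'(\bar E-\beta)$ over $[s_0,s_1]$;
\item $z'$ maximizes $p\cdot z'-\Gamma(\sum_\ell z'_\ell)$ over $Z$;
\item for each $i$, $E'_i=\sigma_i(t)\,(w_i+p\cdot x_i-\rho_i)$ for some $\rho_i\in[T(x_i,p),G(x_i,p)]$;
\item $R'\in\Delta_n$ and $\bar E R'=E$.
\end{enumerate}
Rule (d) asks a working agent to earn her weight plus an allowance for the loss in rounding.

Each rule has nonempty convex values and a closed graph. For (a) this is Lemma~\ref{lem:lp}. Rules (b) and (c) maximize a concave function over a fixed compact convex set, and the objective is jointly continuous in all variables. For (d), Lemma~\ref{lem:earn}(i) shows that the value is a nonempty subinterval of $[0,U]$, and Lemma~\ref{lem:earn}(ii) gives the closed graph. Rule (e) is a closed condition. Its value is one point if $\bar E>0$, and all of $\Delta_n$ if $\bar E=0$. By Kakutani's theorem there is a fixed point, which we fix from now on.

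\paragraph{Payments equal requirements.}
We claim that $\bar E=\beta$.

Suppose that $\bar E<\beta$. Then $s=s_0$ by (b), so $\sum_\ell p_\ell<w_1$ by \eqref{eq:range}. Since $\Gamma(t)\ge w_1t$, rule (c) forces $z=0$. Rule (d) and Lemma~\ref{lem:earn}(i) now give $E_n\ge w_n>\beta$, a contradiction.

Suppose that $\bar E>\beta$. Then $s=s_1$, so every price exceeds $w_n$, the largest slope of $\Gamma$. Since $m>n$, rule (c) forces $t=n$. Then every $\sigma_i(t)$ vanishes and $\bar E=0$, again a contradiction.

Hence $\bar E=\beta>0$. In particular, $t<n$.

\paragraph{The equilibrium conditions.}
Set $\mu_i=se^{y_i}$. Rule (a) gives (E2). It also gives $\sum_ix_{i\ell}=\beta B_\ell/p_\ell=1-z_\ell$, which is (E1).

For (E3), we use the optimality of $z$ in (c). If $z_\ell<1$, this coordinate can be increased, because $t<n$. So $p_\ell$ is at most the right derivative of $\Gamma$ at $t$, which is $w_{\fl t+1}$. If $z_\ell>0$, the coordinate can be decreased, so $p_\ell$ is at least the left derivative $w_{\cl t}$. If $z_\ell>0$ and $z_h<1$, shifting mass from $\ell$ to $h$ shows that $p_\ell\ge p_h$. Thus (E3) holds with
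\[
\theta=\max\Big\{w_{\cl t},\ \max_{h:\,z_h<1}p_h\Big\}>0 .
\]

Finally, (a) and (e) give $p\cdot x_i=\beta R_i=\bar ER_i=E_i$. Rule (d) therefore reads
\[
E_i=\sigma_i(t)\,(w_i+E_i-\rho_i),
\qquad
T(x_i,p)\le\rho_i\le G(x_i,p).
\]
If $i\le\fl t$, then $\sigma_i(t)=0$, so $E_i=0$, $x_i=0$ and $T(x_i,p)=0$. Otherwise $\sigma_i(t)>0$ and
\[
w_i-\rho_i=\Big(\frac1{\sigma_i(t)}-1\Big)E_i\ge0 ,
\]
so $T(x_i,p)\le w_i$. If $i>\cl t$, then $\sigma_i(t)=1$, so $w_i=\rho_i\le G(x_i,p)$. This proves (E4).
\end{proof}

\section{Rounding to a Weighted EFX Allocation}\label{sec:round}

Fix an equilibrium with retirement. Let $k=\fl t$ and $a=k+1$, so that $a$ is the lightest agent who is not fully retired.

\subsection{Two Nested Roundings}

When $t$ is fractional, we need a rounding with $k$ pooled chores in case agent $a$ stays, and one with $k+1$ pooled chores in case she retires. We will choose between them by a single test on her bundle. For this to work, her bundle in the second rounding must be contained in her bundle in the first.

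\begin{lemma}\label{lem:nested}
There is a partition $(H,S_a,\dots,S_n)$ of $[m]$ such that $|H|=k$, every $\ell\in H$ has $z_\ell>0$, and $S_i$ is a faithful rounding of $x_i$ for all $i\ge a$.

If $t$ is not an integer, there is also a partition $(H',S'_a,\dots,S'_n)$ of $[m]$ such that $|H'|=k+1$, every $\ell\in H'$ has $z_\ell>0$, $S'_i$ is a faithful rounding of $x_i$ for all $i>a$, and $S'_a\subseteq S_a$.
\end{lemma}

\begin{proof}
Number the chores so that $p_1\ge\dots\ge p_m$. Build a network with one node of supply $1$ for each chore, a pool node, a sink of demand $m$, and a chain of nodes $(i,1),\dots,(i,m)$ for each agent $i\ge a$. Identify $(i,m+1)$ with the sink. By (E1) and (E4), the following values form a flow:
\[
\begin{array}{c|cccc}
\text{arc}&\ell\to(i,\ell)&(i,\ell)\to(i,\ell+1)&\ell\to\text{pool}&\text{pool}\to\text{sink}\\ \hline
\text{value}&x_{i\ell}&\sum_{h\le\ell}x_{ih}&z_\ell&t
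\end{array}
\]
Restrict the flow on each arc to lie between the floor and the ceiling of this value. The resulting flow polytope is integral, so our flow is a convex combination of integral feasible flows.

An integral feasible flow assigns each chore to the pool or to one agent, using only arcs of positive fractional value. The arc $(i,\ell)\to(i,\ell+1)$ counts the chores that agent $i$ receives among the first $\ell$. Every set $\{\ell:p_\ell>u\}$ is such a prefix, so her bundle is a faithful rounding of $x_i$. Some flow $F$ in the convex combination sends $k$ units through the pool. It defines the first partition.

Suppose that $t$ is not an integer. Then another flow $F^+$ in the combination sends $k+1$ units through the pool. The difference $F^+-F$ is a circulation with values in $\{-1,0,1\}$. Delete the arcs of value $0$ and reverse the arcs of value $-1$. Every node now has equal in-degree and out-degree, so the arc from the pool to the sink lies on a simple directed cycle $C$.

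If $C$ avoids the chain of agent $a$, replace $F$ by $F^+$ on the arcs of $C$. The result is an integral feasible flow with $k+1$ pooled chores, and agent $a$'s bundle is unchanged.

Otherwise, traverse $C$ starting at the sink, and let $(a,g)$ with $g\in[m]$ be the last node visited in her chain. The next node is not the sink, which $C$ enters from the pool. It is therefore the chore $g$, reached along a reversed arc, so $g\in S_a$. Replace $F$ by $F^+$ only on the part of $C$ from $(a,g)$ to the sink. All arc bounds still hold, and flow conservation holds except at these two endpoints. Thus every chore is still assigned once, the pool has $k+1$ chores, and each agent $i>a$ still has a faithful rounding. Agent $a$ loses $g$ and gains nothing.
\end{proof}

\subsection{Extracting the Allocation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (E2), every agent $i$ and every set $S$ of chores satisfy
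\begin{equation}\label{eq:view}
\mu_ic_i(S)\ge p(S).
\end{equation}
Let $i\ge a$ and let $S$ be a faithful rounding of $x_i$. Each $\ell\in S$ has $x_{i\ell}>0$. Hence $z_\ell<1$, and $p_\ell\le\theta\le w_a\le w_i$ by (E3). From (E2), (E4) and Lemma~\ref{lem:earn}(iii) we obtain
\begin{align}
\mu_ic_i(S)=p(S)&\le2w_i, \label{eq:upper}\\
p(S)&\ge w_i\qquad\text{if }i>\cl t. \label{eq:lower}
\end{align}
Also, (E3) gives
\begin{equation}\label{eq:pool}
p_\ell\ge w_j\qquad\text{whenever }z_\ell>0\text{ and }j\le\cl t .
\end{equation}

Take the partitions of Lemma~\ref{lem:nested}, and set $\gamma=\sqrt3-1$. Note that
\[
2/\gamma=2+\gamma=1+\sqrt3 .
\]
If $a<n$, define the \emph{replacement price} of chore $\ell$ by $q_\ell=\min_{i>a}\mu_ic_{i\ell}$.

\paragraph{Case 1: $t$ is an integer.}
Let $r=k$. Give the chores of $H$ to agents $1,\dots,k$, one each in any order, and let $X_i=S_i$ for $i\ge a$. By \eqref{eq:lower} and \eqref{eq:pool}, $p(X_j)\ge w_j$ for all $j$. Hence \eqref{eq:upper} and \eqref{eq:view} give
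\[
\frac{\mu_ic_i(X_i)}{w_i}\le2\le2\,\frac{\mu_ic_i(X_j)}{w_j}
\qquad\text{for all }i>r\text{ and }j\ne i .
\]

\paragraph{Case 2: $t$ is not an integer, and $a=n$ or $q(S_a)\ge\gamma w_a$.}
Use the same allocation and the same $r$. Now $p(X_j)\ge w_j$ for all $j\ne a$, so the factor $2$ still holds toward every $j\ne a$. It remains to compare an agent $i>a$ with agent $a$. If there is such an agent, then $\mu_ic_i(X_a)\ge q(S_a)\ge\gamma w_a$. Together with \eqref{eq:upper}, this gives the factor $2/\gamma$.

\paragraph{Case 3: $t$ is not an integer, $a<n$, and $q(S_a)<\gamma w_a$.}
Let $r=a$. Give the chores of $H'$ to agents $1,\dots,a$, one each in any order. Give $S'_i$ to each agent $i>a$. Finally, give each $\ell\in S'_a$ to an agent $i>a$ with $\mu_ic_{i\ell}=q_\ell$.

By \eqref{eq:lower} and \eqref{eq:pool}, $p(X_j)\ge w_j$ for all $j$. Since $S'_a\subseteq S_a$, every agent $i>a$ satisfies
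\[
\mu_ic_i(X_i)\le\mu_ic_i(S'_i)+q(S'_a)\le2w_i+\gamma w_a\le(2+\gamma)\,w_i .
\]
With \eqref{eq:view}, this gives the factor $2+\gamma$. Thus \eqref{eq:main} holds in every case.
\end{proof}

\subsection{Polynomial Time for a Fixed Number of Agents}

The allocation above has a simple description. Represent the retired agents by one dummy agent $0$, with $c_{0\ell}=1$ for all $\ell$, $\mu_0=\theta$ and $X_0=X_1\cup\dots\cup X_r$. Let $I=\{0,r+1,\dots,n\}$. Then
\begin{equation}\label{eq:struct}
\mu_ic_{i\ell}=\min_{j\in I}\mu_jc_{j\ell}
\qquad\text{for all }i\in I\text{ and }\ell\in X_i .
\end{equation}
For the chores reassigned in Case 3, this holds because $q_\ell\le q(S_a)<w_a=\theta$. For all other chores it follows from (E2) and (E3). After a small perturbation of the costs, the allocations with this property can be listed. The details are in Appendix~\ref{app:round}.

\begin{theorem}\label{thm:alg}
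For rational costs and weights, a $2.74$-WEFX allocation can be computed in time $m^{O(n^2)}$ times a polynomial in the input length.
\end{theorem}

\section{No Constant Factor for Goods}\label{sec:goods}

For goods with additive values $v_i$, call a complete allocation $\alpha$-WEFX if
\[
\frac{v_i(X_j\setminus\{g\})}{w_j}\le\alpha\,\frac{v_i(X_i)}{w_i}
\qquad\text{for all }i\ne j\text{ and all }g\in X_j .
\]

\begin{theorem}\label{thm:goods}
For every integer $s\ge2$, there is an instance with $n=s^3+3$ agents and two distinct weights that has no $\alpha$-WEFX allocation for any $\alpha<s$.
\end{theorem}

\begin{proof}
There are $n-1$ \emph{regular} agents of weight $s^2$ and one \emph{light} agent of weight $1$. There are $n-2$ \emph{common} goods, each worth $s$ to every regular agent. Each regular agent also has one \emph{personal} good, worth $1$ to her and $1$ to the light agent. All other values are zero. Suppose that an allocation is $\alpha$-WEFX with $\alpha<s$.

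First, every common good is alone in its bundle. Some regular agent holds no common good, so her value per unit of weight is at most $1/s^2$. If a common good shared a bundle with another good, then after removing the latter she would value that bundle at no less than $1/s$ per unit of weight. This is a violation.

Second, the light agent holds at most one good. By the first step, every regular agent has value at most $1/s$ per unit of weight. If the light agent held two or more goods, they would all be personal. After one is removed, some regular agent would still value the bundle at no less than $1$ per unit of weight. This is again a violation.

Exactly two agents hold no common good, and they share the $n-1$ personal goods. If both are regular, then the light agent has value zero while one of them holds at least two personal goods, a violation. Otherwise one of them is the light agent, and the other holds at least $n-2$ personal goods. After any removal, the light agent values that bundle at no less than $(n-3)/s^2=s$ per unit of weight. Her own value is at most $1$, a contradiction.
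\end{proof}

The zero values are not essential. There are finitely many allocations, so for any fixed $\alpha<s$ the conclusion persists when the zeros are replaced by a sufficiently small positive number.

\appendix

\section{Missing Proofs in Section~\ref{sec:model}}\label{app:model}

\subsection{Proof of Lemma~\ref{lem:earn}}

\begin{proof}
(i) For every $N\ge0$ we have $0\le\max\{\cl N-1,0\}\le\fl N\le N$. Integrate, and use $\int_0^\infty N(u)\,du=p\cdot x$.

(ii) Let $(x^\nu,p^\nu)\to(x,p)$, and let $N^\nu$ be the corresponding functions. Then $N^\nu(u)\to N(u)$ for every $u\notin\{p_1,\dots,p_m\}$. The functions $N^\nu$ are uniformly bounded and vanish outside a common bounded interval. The floor function is upper semicontinuous, and $N\mapsto\max\{\cl N-1,0\}$ is lower semicontinuous. The reverse Fatou lemma and Fatou's lemma therefore give
\[
\limsup_\nu G(x^\nu,p^\nu)\le G(x,p),
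\qquad
\liminf_\nu T(x^\nu,p^\nu)\ge T(x,p).
\]

(iii) Let $C(u)=|\{\ell\in S:p_\ell>u\}|$. Then $p(S)=\int_0^\infty C(u)\,du\ge G(x,p)$. Moreover, $C(u)\ge1$ exactly when $u<\max_{\ell\in S}p_\ell$. Hence
\[
p(S)-\max_{\ell\in S}p_\ell=\int_0^\infty\max\{C(u)-1,0\}\,du\le T(x,p).\qedhere
\]
\end{proof}

\section{Missing Proofs in Section~\ref{sec:round}}\label{app:round}

\subsection{Proof of Theorem~\ref{thm:alg}}

\begin{proof}
Assume $m>n$, and scale the costs and the weights to integers. Zero costs are allowed.

\paragraph{Perturbation.}
Let $\eta=1/(10^4mw_n)$ and $\hat c_{i\ell}=\max\{c_{i\ell},\eta\}$. By the prime number theorem, there is $\Lambda\ge3$, polynomial in $nm$, such that every interval $[v,1.001v]$ with $v\in[\Lambda,2\Lambda]$ contains at least $nm$ primes. Scale each $\hat c_{i\ell}$ into $[\Lambda,2\Lambda]$ by a power of two, pick an unused prime in the corresponding interval, and scale back. In polynomial time this gives costs
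\[
\tilde c_{i\ell}=2^{u_{i\ell}}Q_{i\ell}\in[\hat c_{i\ell},\,1.001\,\hat c_{i\ell}],
\]
where the $u_{i\ell}$ are integers and the $Q_{i\ell}$ are distinct odd primes.

Any $(1+\sqrt3)$-WEFX allocation $X$ for $\tilde c$ is $2.74$-WEFX for $c$. To see this, fix $i\ne j$ and $\ell\in X_i$, and let $A=w_jc_i(X_i\setminus\{\ell\})$. There is nothing to prove if $A=0$. Otherwise $A\ge1$, and
\[
A\le1.001(1+\sqrt3)\,w_i\big(c_i(X_j)+m\eta\big)\le2.735\,w_ic_i(X_j)+0.0003A .
\]
Hence $A\le2.74\,w_ic_i(X_j)$.

\paragraph{Enumeration.}
Apply the proof of Theorem~\ref{thm:main} to $\tilde c$. It yields $r$, $I$, $\mu$ and an allocation satisfying \eqref{eq:struct} for $\tilde c$, where $\tilde c_{0\ell}=1$. Form a bipartite graph by joining $i\in I$ to chore $\ell$ whenever $i$ minimizes $\mu_i\tilde c_{i\ell}$ over $I$.

This graph is a forest. On a cycle the multipliers cancel, so the two alternating sets of edges would have the same product of costs. But a cycle contains an edge at an agent other than $0$, and the prime of that edge occurs in only one of the two products. Since $|I|\le n+1$, the forest has at most $n$ chores of degree greater than one.

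The graph is determined by the position of each ratio $\mu_i/\mu_j$ relative to the $m$ numbers $\tilde c_{j\ell}/\tilde c_{i\ell}$. There are at most $2m+1$ positions for each pair. Enumerate $r$ and all these positions, and keep the resulting graphs that are forests with no isolated chore. For each one, try the at most $(n+1)^n$ ways to assign every chore to a neighbor. Whenever agent $0$ receives exactly $r$ chores, give one to each of the agents $1,\dots,r$ and test the allocation for $2.74$-WEFX under $c$.

There are $m^{O(n^2)}$ candidates. The proof of Theorem~\ref{thm:main} allows the pooled chores to be handed out in any order, so at least one candidate passes the test.
\end{proof}

\end{document}
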